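\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\dotimes}{\otimes^{\mathbb{L}}}
\newcommand{\ang}[1]{{\left\langle{#1}\right\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
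\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

\title{The Affinization of Schemes with Silting Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14A15, 14A22, 16E35, 18G80}
\keywords{Tilting object, silting object, derived equivalence, affinization, weight structure}

\begin{abstract}
We prove that every variety which is derived equivalent to a ring is proper over an affine variety, and that the ring is noetherian and finite over its center.
More generally, if a separated scheme of finite type over a noetherian ring has a silting object, then its ring of global functions is finitely generated and its affinization morphism is proper.
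No assumption is made on the singularities, the characteristic, or the amplitude of the silting complex.
The theorem also holds for twisted derived categories and for orders on normal schemes.
Applications include a semiampleness criterion for vector bundles and a characterization of the non-proper quasi-projective surfaces that admit tilting objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting objects are the basic means of passing from coherent sheaves to modules over noncommutative rings.
Beilinson~\cite{Be} constructed the first geometric examples on projective spaces.
Many later examples live on non-proper varieties, such as the resolutions studied by Van den Bergh~\cite{VdB} and Kaledin~\cite{Ka}.
For such varieties, the general theory has been developed under the hypothesis that the variety is projective over an affine scheme; see Hille--Van den Bergh~\cite{HV}, Toda--Uehara~\cite{TU}, Buchweitz--Hille~\cite{BH}, and Karmazyn~\cite{Kar}.
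This hypothesis is what makes the endomorphism ring of a tilting object noetherian.
It leaves open whether there are tilting objects of an essentially different kind, for instance on a non-proper variety with only constant functions, or with a non-noetherian endomorphism ring.

The closest result known to us is due to Tomonaga~\cite[Theorem~3.1]{To}.
He considers a tilting bundle on a regular proper variety \(Y\) whose pullback to the total space of \(\omega_Y\) is again tilting, and proves that \(\omega_Y^{-1}\) is semiample and big.
In particular, that total space is proper over an affine variety.
Positivity theorems of a similar flavor for the tangent bundles of \(\mathscr{D}\)-affine varieties appear in \cite{DA1, DA2}.

In this paper, we show that properness over an affine scheme is automatic.
Let \(X\) be a separated scheme of finite type over a noetherian ring \(R\).
Suppose that \(X\) has a \emph{silting object}, that is, a generator \(T\) of \(\perf(X)\) with \(\Ext^i(T,T)=0\) for all \(i>0\).
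Our main result, Theorem~\ref{thm:main}, states that \(\Gamma(X,\sO_X)\) is a finitely generated \(R\)-algebra and that the canonical morphism
\[
X\longrightarrow \Spec\Gamma(X,\sO_X)
\]
is proper.
The same conclusion holds for silting objects over a coherent \(\sO_X\)-algebra with full support, provided that the algebra is locally free or \(X\) is normal.
This has the following consequences:
\begin{enumerate}
  \item Every ring \(\Lambda\) derived equivalent to \(X\) is noetherian and finite over its center, and its center is a finitely generated \(R\)-algebra.
  Moreover, \(\D^b(\mathrm{coh}\,X)\cong \D^b(\mathrm{mod}\,\Lambda)\).
  \item If \(\perf(X)\) has a bounded weight structure, then \(X\) is proper over an affine scheme.
  This is a counterpart of Neeman's theorem~\cite{Ne2} that, for a finite-dimensional noetherian scheme, a bounded \(t\)-structure on the category of perfect complexes forces regularity.
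  \item A non-proper quasi-projective surface has a tilting object if and only if it is proper over an affine scheme and \(H^1(X,\sO_X)=0\).
  The same criterion holds in every dimension if \(X\) is quasi-projective and contains no complete subvariety of dimension at least two.
  \item Let \(\sE\) be a vector bundle on a proper scheme \(Y\) over a field.
  If some generator \(T\) of \(\perf(Y)\) satisfies \(\Ext^{i}(T,T\otimes\Sym^m\sE)=0\) for all \(i>0\) and \(m\ge 0\), then \(\sO_{\mathbb{P}(\sE)}(1)\) is semiample.
  \item A variety is proper over an affine variety as soon as one of its twisted derived categories, defined by an Azumaya algebra, has a silting object.
  The same is true for equivariant derived categories of finite groups acting on normal quasi-projective varieties.
  \item For tilting bundles, the separatedness of \(X\) is also automatic.
\end{enumerate}

The proof verifies the valuative criterion by means of the action of \(\End(T)\) on the fibers of \(T\).
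If \(T\) is a vector bundle, then the characteristic polynomial of an endomorphism has global functions as coefficients.
This observation is also used in the proof of \cite[Proposition~3.2]{To}.
For a complex, only an alternating product of characteristic polynomials is globally defined, and eigenvalues may cancel in it.
We show that the simple modules which survive this cancellation produce a point that extends over the valuation ring and is joined to the given point by a chain of complete curves.
We then show that the existence of an extension propagates along such curves.

Section~\ref{section:silting} introduces silting objects and their base change.
In Section~\ref{section:supports}, we study the supports of the objects corresponding to finite-dimensional modules.
In Section~\ref{section:integral}, we show that global functions decide whether a point extends over a complete valuation ring of rank one.
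In Section~\ref{section:affinization}, we deduce the main theorem.
Section~\ref{section:applications} contains the applications listed above, together with two examples concerning the hypotheses.

\section*{Assumptions and Notations}

We fix a commutative noetherian ring \(R\).
Except in Subsection~\ref{subsec:nonseparated}, \(X\) is a separated \(R\)-scheme of finite type.
We put \(A=\Gamma(X,\sO_X)\) and call \(X\to\Spec A\) the \emph{affinization morphism}.
For a commutative \(R\)-algebra \(B\), we write \(X(B)\) for the set of \(R\)-morphisms \(\Spec B\to X\).
A variety is an integral separated scheme of finite type over a field, and a surface is a variety of dimension two.

The stable \(\infty\)-categories of quasi-coherent complexes and of perfect complexes are written \(\qcoh(X)\) and \(\perf(X)\).
Pullbacks, pushforwards, and tensor products of complexes are derived, and gradings are cohomological.
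The thick subcategory generated by an object \(M\) is written \(\ang{M}\).
Modules over noncommutative algebras are right modules.

By a \emph{valued field} we mean a field \(K\), complete for a nontrivial non-archimedean absolute value, whose valuation ring \(V\) is equipped with an \(R\)-algebra structure.
We fix \(\pi\in V\) with \(0<|\pi|<1\).
Thus \(K=V[1/\pi]\), and \(\Spec V\) has two points.
A point \(x\in X(K)\) is called \emph{integral} if it comes from \(X(V)\).

\section{Silting Objects}\label{section:silting}
In this section, we define silting objects over sheaves of algebras and describe their behavior under base change.
We also introduce the Koszul complexes that are used to test supports.

Let \(\sA\) be a coherent sheaf of associative \(\sO_X\)-algebras whose support is \(X\).
Let \(\D(X,\sA)\) be the \(\infty\)-category of \(\sA\)-modules in \(\qcoh(X)\).
Since \(\qcoh(X)\) is generated by perfect complexes \cite{Ne1}, the objects \(P\otimes\sA\) with \(P\in\perf(X)\) form a family of compact generators of \(\D(X,\sA)\).
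We repeatedly use the fact that every compact object lies in the thick subcategory generated by any family of compact generators.

\begin{defn}
A compact generator \(T\) of \(\D(X,\sA)\) is called \emph{silting} if \(\Ext^i(T,T)=0\) for all \(i>0\).
It is called \emph{tilting} if \(\Ext^i(T,T)=0\) for all \(i\neq 0\).
When \(\sA=\sO_X\), we speak of silting and tilting objects on \(X\).
\end{defn}

\begin{example}\label{ex:silting}
\begin{enumerate}
  \item Suppose that \(\perf(X)\) is equivalent, as a triangulated category, to the category of perfect complexes over a ring \(\Lambda\).
  Then the image of \(\Lambda\) is a tilting object on \(X\).
  In the same way, an equivalence with the perfect modules over a connective dg-algebra or ring spectrum yields a silting object.
  \item Suppose that \(\perf(X)\) has a bounded weight structure in the sense of \cite{Bo}.
  Its heart generates \(\perf(X)\), and there are no positive extensions between objects of the heart.
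  By \cite[Theorem~3.1.1]{BB}, the category \(\perf(X)\) has a single generator, so it is generated by finitely many objects of the heart.
  Their direct sum is a silting object.
\end{enumerate}
\end{example}

From now until the end of Section~\ref{section:integral}, we fix a silting object \(T\in\D(X,\sA)\), and put
\[
E=\RHom(T,T),\qquad \Lambda=H^0(E).
\]
Let \(B\) be a commutative \(R\)-algebra.
We write \(X_B\) for the derived fiber product of \(X\) and \(\Spec B\) over \(\Spec R\).
Its underlying space is that of the ordinary fiber product, and cohomology sheaves of complexes on \(X_B\) are quasi-coherent sheaves on the ordinary fiber product.
If \(R\) is a field, the two fiber products coincide.
A subscript \(B\) on a complex denotes its pullback, and we set
\[
\D_B=\D(X_B,\sA_B),\qquad E_B=E\dotimes_R B,\qquad \Lambda_B=\Lambda\otimes_R B.
\]

\begin{prop}\label{prop:base_change}
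In the above setting, the following statements hold.
\begin{enumerate}
  \item The functor \(\Phi=\RHom(T_B,-)\) is a \(B\)-linear equivalence \(\D_B\to \D(E_B)\).
  \item For a homomorphism \(B\to B'\) and \(M\in\D_B\), we have \(\Phi(M_{B'})\cong\Phi(M)\dotimes_B B'\).
  \item The category \(\D(E_B)\) has a \(t\)-structure defined by cohomology, whose heart is the category of \(\Lambda_B\)-modules.
\end{enumerate}
\end{prop}
\begin{proof}
The pushforward along the affine morphism \(X_B\to X\) is conservative and preserves colimits.
Hence \(T_B\) is a compact generator of \(\D_B\).
By adjunction and compactness,
\[
\RHom(T_{B'},M_{B'})\cong\RHom(T_B,M\dotimes_B B')\cong \RHom(T_B,M)\dotimes_B B'.
\]
This proves (2), and shows that the endomorphism algebra of \(T_B\) is \(E_B\).
Now (1) is derived Morita theory \cite[Theorem~7.1.2.1]{Lu}.
Since \(T\) is silting, we have \(H^i(E_B)=0\) for \(i>0\) and \(H^0(E_B)=\Lambda_B\).
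This gives (3); see \cite[Proposition~7.1.1.13]{Lu}.
\end{proof}

For a \(\Lambda_B\)-module \(L\), we denote by \(\Psi(L)\in\D_B\) the object with \(\Phi(\Psi(L))=L\).

Let \(U\subset X\) be an affine open subset, and let \(g=(g_1,\ldots,g_r)\) be a sequence in \(\Gamma(U,\sO_X)\otimes_R B\).
We denote by \(\Kos(g)\in\perf(U_B)\) the tensor product of the cones of the morphisms \(g_i:\sO_{U_B}\to\sO_{U_B}\).

\begin{lem}\label{lem:Koszul}
Assume that the common zero locus \(Z\subset U_B\) of \(g_1,\ldots,g_r\) is closed in \(X_B\).
Then, for every \(M\in\D_B\),
\[
\RG(U_B,\Kos(g)\otimes M)\in\ang{\Phi(M)}\subset\D(B).
\]
\end{lem}
\begin{proof}
The complex \(\Kos(g)\) vanishes on \(U_B\setminus Z\).
Hence it glues with the zero complex on \(X_B\setminus Z\) to a perfect complex \(P\) on \(X_B\), and
\[
\RG(U_B,\Kos(g)\otimes M)\cong\RG(X_B,P\otimes M)\cong\RHom(P^\vee\otimes\sA_B,M).
\]
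The object \(P^\vee\otimes\sA_B\) is compact, so it belongs to \(\ang{T_B}\).
\end{proof}

\section{Supports of Finite Objects}\label{section:supports}
In this section, we show that finite-dimensional modules correspond to coherent complexes with proper support, and that a lattice in such a module forces the points of the support to be integral.
Results of the first kind are well known; see, for example, \cite{BNP}.
We include proofs which apply to our setting.

\begin{defn}
Let \(B\) be a noetherian commutative \(R\)-algebra.
An object \(M\in\D_B\) is called \emph{finite} if \(\bigoplus_i H^i(\Phi(M))\) is a finitely generated \(B\)-module.
\end{defn}

\begin{lem}\label{lem:coherence}
If \(M\in\D_B\) is finite, then \(M\) has bounded and coherent cohomology.
\end{lem}
\begin{proof}
Let \(U\subset X\) be an affine open subset, and let \(f_1,\ldots,f_r\) generate the \(R\)-algebra \(\Gamma(U,\sO_X)\).
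Put \(B'=B[t_1,\ldots,t_r]\) and \(g_i=t_i-f_i\).
The zero locus of \(g\) is the graph of the closed embedding \(U\times_R B\to\mathbb{A}^r_B\).
This graph is closed in \(X_{B'}\), because \(X\) is separated.
By Proposition~\ref{prop:base_change}~(2) and Lemma~\ref{lem:Koszul}, the total cohomology of
\[
N=\RG(U_{B'},\Kos(g)\otimes M_{B'})
\]
is finitely generated over \(B'\).

On the other hand, \(H^j(U_{B'},M_{B'})=H^j(U_B,M)[t_1,\ldots,t_r]\).
Multiplication by \(t_1-f_1\) is injective on this module, with cokernel \(H^j(U_B,M)[t_2,\ldots,t_r]\).
Repeating this argument, we obtain \(H^j(N)\cong H^j(U_B,M)\), where \(t_i\) acts as \(f_i\).
Hence \(\bigoplus_jH^j(U_B,M)\) is finitely generated over \(\Gamma(U,\sO_X)\otimes_RB\).
\end{proof}

In particular, the union \(\Supp M\) of the supports of the cohomology sheaves of a finite object is closed in \(X_B\).
For a field \(K\) over \(R\), we identify \(X(K)\) with the set of \(K\)-rational points of \(X_K\).

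Let \(K\) be a valued field.
We call \(N\in\D(V)\) \emph{complete} if \(\RHom_V(K,N)=0\).
Complete objects form a thick subcategory, which contains every \(\pi\)-adically complete and separated module.
A complete object on which \(\pi\) acts invertibly is zero.

\begin{prop}[Extension of points]\label{prop:extension}
Let \(K\) be a valued field, and let \(M\in\D_V\).
Assume that \(\Phi(M)\) is complete and that \(M_K\) is finite.
Then every point \(x\in X(K)\) contained in \(\Supp M_K\) is integral.
\end{prop}
\begin{proof}
Let \(x\in X(K)\) be a point which is not integral.
Take an affine open subset \(U\subset X\) containing the image of \(x\), and generators \(f_1,\ldots,f_r\) of the \(R\)-algebra \(\Gamma(U,\sO_X)\).
Put \(a_i=f_i(x)\in K\), and define \(g_i\in\Gamma(U,\sO_X)\otimes_RV\) by
\[
g_i=\begin{cases} f_i-a_i & \text{if } a_i\in V,\\ a_i^{-1}f_i-1 & \text{if } a_i\notin V.\end{cases}
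\]
Since \(x\) is not integral, the second case occurs for some \(i\), and this \(g_i\) equals \(-1\) on the special fiber of \(U_V\).
Thus the zero locus of \(g\) in \(U_V\) is \(\{x\}\).
In particular, \(\{x\}\) is closed in \(U_V\).
This holds for every affine open subset \(U\) containing the image of \(x\), so \(\{x\}\) is closed in \(X_V\).

By Lemma~\ref{lem:Koszul}, the complex \(N=\RG(U_V,\Kos(g)\otimes M)\) is complete.
The elements \(\pi,g_1,\ldots,g_r\) have no common zero, so \(\pi\) acts invertibly on \(\Kos(g)\), and hence on \(N\).
It follows that \(N=0\).
Therefore,
\[
\RG(U_K,\Kos(g)_K\otimes M_K)\cong N\otimes_VK=0.
\]
Suppose that \(x\in\Supp M_K\), and let \(m\) be the largest integer with \(H^m(M_K)_x\neq0\).
The \(m\)-th cohomology of \(\Kos(g)_K\otimes M_K\) has stalk \(H^m(M_K)_x/(g)H^m(M_K)_x\) at \(x\).
This is nonzero by Lemma~\ref{lem:coherence} and Nakayama's lemma, which is a contradiction.
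\end{proof}

\begin{cor}\label{cor:proper_support}
Let \(K\) be an algebraically closed field over \(R\), and let \(M\in\D_K\) be finite.
Then \(\Supp M\), with its reduced structure, is proper over \(K\).
\end{cor}
\begin{proof}
Suppose that \(W=\Supp M\) is not proper.
Choose a compactification of \(W\) in which \(W\) is dense \cite{Co}, and an integral curve that meets \(W\) and passes through a closed point of the boundary.
Normalizing this curve and completing it, we obtain a \(K(\!(z)\!)\)-point \(x\) of \(W\) which does not extend to a \(K[\![z]\!]\)-point of \(W\).

We apply Proposition~\ref{prop:extension} to the valued field \(K(\!(z)\!)\) and the object \(M_{K[\![z]\!]}\).
The complex \(\Phi(M_{K[\![z]\!]})=\Phi(M)\otimes_KK[\![z]\!]\) is perfect, and hence complete.
By flat base change, \(M_{K(\!(z)\!)}\) is finite and its support contains \(x\).
Thus \(x\) extends to a morphism \(\Spec K[\![z]\!]\to X\times_RK\).
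This morphism factors through the closed subscheme \(W\), which is a contradiction.
\end{proof}

\section{Integral Points}\label{section:integral}
In this section, we prove that a point over a valued field is integral whenever all global functions take integral values at it.
Throughout this section, we assume that \(\sA\) is locally free or that \(X\) is normal, and \(K\) denotes an algebraically closed valued field.

\begin{lem}\label{lem:flattening}
There exist a proper surjective morphism \(\nu:X'\to X\) with \(\Gamma(X',\sO_{X'})=A\), and a \(\nu^*\sA\)-module \(\sN\) which is a vector bundle of everywhere positive rank on \(X'\).
\end{lem}
\begin{proof}
If \(\sA\) is locally free, take \(X'=X\) and \(\sN=\sA\).
If \(X\) is normal, we may assume that it is integral.
Let \(d>0\) be the generic rank of \(\sA\).
The Grassmannian of rank \(d\) quotients of the coherent sheaf \(\sA\) is proper over \(X\), and is isomorphic to \(X\) over a dense open subset.
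Let \(X'\) be the reduced closure of this open subset.
Then \(\nu\) is proper and birational, so \(\Gamma(X',\sO_{X'})=A\) by normality.
The universal quotient bundle \(\sN\) on \(X'\) is the quotient of the algebra \(H^0(\nu^*\sA)\) by its torsion subsheaf, which is a two-sided ideal.
\end{proof}

We fix \(\nu\) and \(\sN\) as in the lemma, and define
\[
Q:=\mathbb{R}\mathscr{H}\!\mathit{om}_{\nu^*\sA}(\nu^*T,\sN)\in\qcoh(X').
\]
If \(T\) is replaced by \(P\otimes\sA\) with \(P\) perfect, this construction gives \(\nu^*P^\vee\otimes\sN\).
Since \(T\) is compact, it follows that \(Q\) is perfect and that its formation commutes with pullback.
The \(R\)-algebra \(\Lambda\) acts on \(Q\) from the right, by endomorphisms in the homotopy category.
In the basic case \(\sA=\sO_X\), we simply have \(X'=X\) and \(Q=T^\vee\).

Let \(y\in X'(K)\).
The vector space \(y^*\sN\) defines a nonzero skyscraper sheaf \(M_y\in\D_K\) at the point \(\nu(y)\), and by adjunction
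\[
\Phi(M_y)\cong y^*Q.
\]
In particular, \(M_y\) is finite.
Let \(\Sigma(y)\) be the finite set of isomorphism classes of composition factors of the \(\Lambda_K\)-module \(\bigoplus_iH^i(y^*Q)\).
For \(S\in\Sigma(y)\), put
\[
n_S(y)=\sum_i(-1)^i\,[H^i(y^*Q):S]\in\mathbb{Z}.
\]
By Proposition~\ref{prop:base_change}~(3), the object \(M_y\) is an iterated extension of the objects \(\Psi(S)[-i]\), each of which occurs \([H^i(y^*Q):S]\) times.
Hence
\begin{equation}\label{eq:support}
\nu(y)\in\bigcup_{S\in\Sigma(y)}\Supp\Psi(S).
\end{equation}

\begin{defn}
A finite-dimensional simple \(\Lambda_K\)-module \(S\) is called \emph{bounded} if the set \(\{\tr(\phi\mid S)\mid \phi\in\Lambda_V\}\) is bounded in \(K\).
\end{defn}

\begin{lem}\label{lem:bounded}
If \(S\) is bounded, then every \(K\)-point of \(\Supp\Psi(S)\) is integral.
\end{lem}
\begin{proof}
We first construct an invariant lattice by the classical argument of Burnside.
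Since \(S\) is simple and \(K\) is algebraically closed, the image of \(\Lambda_V\) in \(\End_K(S)\) contains a \(K\)-basis \(\{\beta_j\}\).
The trace form is non-degenerate, so the linear forms \(\phi\mapsto\tr(\phi\beta_j)\) are coordinates on \(\End_K(S)\).
They are bounded on the image of \(\Lambda_V\), and hence this image is bounded.

Identify \(S\) with \(K^d\), and let \(L\subset S\) be the \(\Lambda_V\)-submodule generated by \(V^d\).
Then \(V^d\subset L\subset\pi^{-c}V^d\) for some \(c\ge0\).
Thus the \(\pi\)-adic topology of \(L\) is induced from \(K^d\), and \(L\) is an open, hence closed, subgroup of \(K^d\).
Therefore \(L\) is \(\pi\)-adically complete and separated.
By Proposition~\ref{prop:base_change}~(2), we have \(\Psi(L)_K\cong\Psi(S)\).
The assertion now follows from Proposition~\ref{prop:extension}.
\end{proof}

\begin{lem}\label{lem:eigenvalues}
For \(y\in X'(K)\), the following conditions are equivalent:
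\begin{enumerate}
  \item The point \(\nu(y)\) is integral.
  \item For every \(\phi\in\Lambda_V\), all eigenvalues of \(\phi\) on \(\bigoplus_iH^i(y^*Q)\) belong to \(V\).
\end{enumerate}
\end{lem}
\begin{proof}
Assume (1).
Since \(\nu\) is proper, \(y\) extends to \(\tilde{y}\in X'(V)\).
The complex \(\tilde{y}^*Q\) is perfect over the valuation ring \(V\), so its cohomology is finitely generated.
The image of \(H^i(\tilde{y}^*Q)\) in \(H^i(y^*Q)\) is then a finite free \(V\)-lattice which is stable under \(\Lambda_V\).
This gives (2).

Assume (2).
The trace of any \(\phi\in\Lambda_V\) on any \(S\in\Sigma(y)\) belongs to \(V\).
Thus every \(S\in\Sigma(y)\) is bounded, and (1) follows from \eqref{eq:support} and Lemma~\ref{lem:bounded}.
\end{proof}

\begin{prop}[Propagation along complete curves]\label{prop:propagation}
Let \(W\subset X\times_RK\) be a connected closed subscheme which is proper over \(K\).
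If one \(K\)-point of \(W\) is integral, then so is every \(K\)-point of \(W\).
\end{prop}
\begin{proof}
Any two closed points of \(W\) are joined by a chain of integral proper curves in \(W\).
Since \(\nu\) is proper and surjective, each of these curves is the image of a smooth connected projective \(K\)-curve \(C\) equipped with an \(R\)-morphism \(\gamma:C\to X'\).
Put \(h=\nu\circ\gamma\), and assume that \(h(c_0)\) is integral for some \(c_0\in C(K)\).
It suffices to prove that \(h(c)\) is integral for every \(c\in C(K)\).

Put \(G=\gamma^*Q\), and let \(C^\circ\subset C\) be a dense open subset on which all the sheaves \(H^i(G)\) are locally free.
We first treat the points \(c\in C^\circ(K)\).
Let \(F\) be the vector bundle on \(C\) obtained by dividing \(\bigoplus_iH^i(G)\) by its torsion.
For \(c\in C^\circ(K)\), we have \(\bigoplus_iH^i(c^*G)=c^*F\).
An element \(\phi\in\Lambda_V\) acts on \(F\), and its characteristic polynomial has coefficients in \(\Gamma(C,\sO_C)=K\).
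Thus the eigenvalues of \(\phi\) on \(c^*F\) do not depend on \(c\).

Let \(\lambda\) be one of these eigenvalues.
The cone of \(\phi-\lambda:G\to G\) is a perfect complex with nonzero fiber at every point of \(C^\circ(K)\).
Its support is closed, so its fiber at \(c_0\) is also nonzero.
Hence \(\lambda\) is an eigenvalue of \(\phi\) on \(\bigoplus_iH^i(c_0^*G)\), and \(\lambda\in V\) by Lemma~\ref{lem:eigenvalues}.
By the converse implication of the same lemma, \(h(c)\) is integral for every \(c\in C^\circ(K)\).

Now let \(c\in C(K)\) be arbitrary.
By the implicit function theorem, \(C(K)\) has no isolated points in the topology defined by the absolute value.
Hence there is a sequence \(c_1,c_2,\ldots\) in \(C^\circ(K)\) converging to \(c\).
The extension \(\Spec V\to X\) of each \(h(c_n)\) factors through a member of a fixed finite affine open covering of \(X\).
After passing to a subsequence, we may assume that it is the same member \(U\) for all \(n\).
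For any \(f\in\Gamma(U,\sO_X)\), the rational function \(h^*f\) on \(C\) satisfies \(|h^*f(c_n)|\le1\) for all \(n\).
It therefore has no pole at \(c\), and its value at \(c\) belongs to \(V\).
Consequently, \(h^{-1}(U)\to U\) extends to a morphism \(h^{-1}(U)\cup\{c\}\to U\), which sends \(c\) into \(U(V)\).
Since \(X\) is separated, this extension agrees with \(h\).
Thus \(h(c)\) is integral.
\end{proof}

We next use the determinant of Knudsen--Mumford~\cite[Theorem~2]{KM}.
It assigns a unit of \(\Gamma(Z,\sO_Z)\) to each automorphism, in the derived category, of a perfect complex on a scheme \(Z\).
It commutes with pullback.
For a degreewise automorphism of a bounded complex of vector bundles, it is the alternating product of the usual determinants.

\begin{lem}\label{lem:determinant}
Let \(y\in X'(K)\) be a point such that \(f(y)\in V\) for all \(f\in A\).
Then, for every \(\phi\in\Lambda_V\), the rational function
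\[
\delta_\phi(t)=\prod_{S\in\Sigma(y)}\det(1-t\phi\mid S)^{n_S(y)}\in K(t)
\]
has neither zeros nor poles in the disc \(\{t\in K\mid |t|<1\}\).
\end{lem}
\begin{proof}
Write \(\phi=\sum_{j=1}^r\phi_j\otimes v_j\) with \(\phi_j\in\Lambda\) and \(v_j\in V\).
For \(m\ge1\), put
\[
X'_m=X'\times_{\mathbb{Z}}\Spec\mathbb{Z}[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^m.
\]
The endomorphism \(1-\sum_jt_j\phi_j\) of the pullback of \(Q\) to \(X'_m\) is invertible.
Its determinant belongs to \(A[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^m\).
We pull it back along the morphism \(\Spec K[t]/(t^m)\to X'_m\) given by \(y\) and \(t_j\mapsto v_jt\).
By the assumption on \(y\), the result belongs to \(V[t]/(t^m)\).

Since \(K\) is a field, \(y^*Q\) is isomorphic to \(\bigoplus_iH^i(y^*Q)[-i]\), and its endomorphisms are determined by their action on cohomology.
Hence the above pullback is the expansion modulo \(t^m\) of
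\[
\prod_i\det\bigl(1-t\phi\mid H^i(y^*Q)\bigr)^{(-1)^i}=\delta_\phi(t).
\]
As \(m\) is arbitrary, the expansion \(u(t)\) of \(\delta_\phi(t)\) at \(t=0\) belongs to \(1+tV[\![t]\!]\).
Such a series converges on the disc \(|t|<1\), and its values there have absolute value \(1\).
Write \(\delta_\phi=p/q\) with coprime polynomials \(p\) and \(q\).
The identity \(p=uq\) shows that \(p\) and \(q\) have the same zeros in the disc, so neither has any.
\end{proof}

\begin{lem}\label{lem:multiplicity}
Let \(y\) be as in Lemma~\ref{lem:determinant}.
Then every \(S\in\Sigma(y)\) with \(n_S(y)\neq0\) is bounded.
\end{lem}
\begin{proof}
By the density theorem, some element of \(\Lambda_K\) acts as the identity on \(S\) and as zero on the other members of \(\Sigma(y)\).
Clearing denominators, we obtain \(e\in\Lambda_V\) and \(c\ge0\) such that \(e\) acts as \(\pi^c\) on \(S\) and as zero on the other members.

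Suppose that \(S\) is not bounded.
Then there is \(\phi\in\Lambda_V\) with \(|\tr(e\phi\mid S)|>1\).
Thus \(e\phi\) has an eigenvalue \(\lambda\) on \(S\) with \(|\lambda|>1\).
The function
\[
\delta_{e\phi}(t)=\det(1-te\phi\mid S)^{n_S(y)}
\]
has a zero or a pole at \(t=\lambda^{-1}\).
This contradicts Lemma~\ref{lem:determinant}.
\end{proof}

\begin{thm}[Criterion for integrality]\label{thm:integrality}
Let \(x\in X(K)\) be a point such that \(f(x)\in V\) for all \(f\in A\).
Then \(x\) is integral.
\end{thm}
\begin{proof}
Choose \(y\in X'(K)\) with \(\nu(y)=x\), and put
\[
W=\bigcup_{S\in\Sigma(y)}\Supp\Psi(S).
\]
This closed subset is proper over \(K\) by Corollary~\ref{cor:proper_support}, and it contains \(x\) by \eqref{eq:support}.
Let \(W_0\) be the connected component of \(W\) containing \(x\).
The open subsets \(U_0=X_K\setminus(W\setminus W_0)\) and \(U_1=X_K\setminus W_0\) cover \(X_K\), and their intersection is the complement of \(W\).

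Let \(M\in\D_K\) be a finite object supported in \(W\).
The Mayer--Vietoris sequence gives
\[
\RG(U_0,M)\oplus\RG(U_1,M)\cong\RG(X_K,M)=\RHom(\sA_K,M).
\]
The right-hand side has finite-dimensional total cohomology, since \(\sA_K\in\ang{T_K}\).
Hence we may define
\[
\chi_0(M)=\sum_i(-1)^i\dim_KH^i(U_0,M)\in\mathbb{Z}.
\]
This function is additive on exact triangles, so
\[
\sum_{S\in\Sigma(y)}n_S(y)\,\chi_0(\Psi(S))=\chi_0(M_y)=\dim_Ky^*\sN>0.
\]
Therefore, there is \(S\in\Sigma(y)\) with \(n_S(y)\neq0\) and \(\chi_0(\Psi(S))\neq0\).
The first condition implies that \(S\) is bounded, by Lemma~\ref{lem:multiplicity}.
The second implies that \(\Supp\Psi(S)\) meets \(W_0\).
By Lemma~\ref{lem:bounded}, the component \(W_0\) contains an integral \(K\)-point.
Proposition~\ref{prop:propagation} now shows that \(x\) is integral.
\end{proof}

\section{The Affinization Morphism}\label{section:affinization}
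In this section, we prove the main theorem.
The ring \(A\) is not yet known to be noetherian, so we need the valuative criterion for arbitrary valuation rings.
The first two lemmas do not involve silting objects.

\begin{lem}\label{lem:rank_one}
Assume that, for every algebraically closed valued field \(K\), every point \(x\in X(K)\) with \(x^*A\subset V\) is integral.
Then \(X\to\Spec A\) is proper.
\end{lem}
\begin{proof}
The morphism is separated and of finite type.
Let \(V\) be an arbitrary valuation ring with fraction field \(K\), and let \(x:\Spec K\to X\) be a morphism with \(x^*A\subset V\).
By the valuative criterion, it suffices to extend \(x\) to \(\Spec V\).

We may replace \(K\) by the residue field of the image of \(x\), and \(V\) by its intersection with this field.
Let \(R'\) be the localization of the image of \(R\to V\) at the center of \(V\).
Then \(R'\) is a noetherian local domain dominated by \(V\), and \(K\) is a finitely generated extension of its fraction field \(K'\).
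By Abhyankar's inequality~\cite[Theorem~1]{Ab}, the rank of \(V\cap K'\) is at most \(\dim R'\).
The rank of \(V\) exceeds it by at most the transcendence degree of \(K\) over \(K'\).
Thus it suffices to treat valuation rings of finite rank, and we do so by induction on the rank.

The case of rank zero is trivial.
If \(V\) has rank one, let \(\widehat{K}\) be a completed algebraic closure of \(K\), with valuation ring \(\widehat{V}\).
By assumption, \(x\) extends to a morphism \(\Spec\widehat{V}\to X\), which factors through an affine open subset \(U\).
Then \(x^*\Gamma(U,\sO_X)\subset\widehat{V}\cap K=V\), as required.

If the rank is larger than one, let \(\mathfrak{p}\) be the smallest nonzero prime ideal of \(V\).
The ring \(V_{\mathfrak{p}}\) has rank one, so \(x\) extends to \(a:\Spec V_{\mathfrak{p}}\to X\).
By the induction hypothesis, the restriction of \(a\) to the closed point extends to \(\Spec V/\mathfrak{p}\to X\).
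The latter morphism factors through an affine open subset \(U\), and then so does \(a\).
The image of \(a^*:\Gamma(U,\sO_X)\to V_{\mathfrak{p}}\) lies in the inverse image of \(V/\mathfrak{p}\subset V_{\mathfrak{p}}/\mathfrak{p}V_{\mathfrak{p}}\).
This inverse image is \(V\), because \(\mathfrak{p}V_{\mathfrak{p}}=\mathfrak{p}\).
Hence \(x\) extends to \(\Spec V\).
\end{proof}

For varieties, the next lemma goes back to Goodman--Landman~\cite{GL}.

\begin{lem}\label{lem:finite_generation}
Assume that \(X\) is proper over some affine scheme.
Then \(X\to\Spec A\) is proper, and \(A\) is a finitely generated \(R\)-algebra.
\end{lem}
\begin{proof}
Every morphism from \(X\) to an affine scheme factors through \(\Spec A\), which proves the first assertion.
By Nagata's theorem~\cite{Co}, \(X\) is an open subscheme of a proper \(R\)-scheme \(\overline{X}\).
The morphism \(X\to\overline{X}\times_R\Spec A\) is a proper immersion, and hence a closed embedding.
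Take a finite affine open covering \(\{\Spec B_i\}\) of \(\overline{X}\).
Then each \(X_i=X\cap\Spec B_i\) is affine, and \(B_i\otimes_RA\to\Gamma(X_i,\sO_X)\) is surjective.

The \(R\)-algebras \(\Gamma(X_i,\sO_X)\) are finitely generated.
Thus there is a finitely generated \(R\)-subalgebra \(A_0\subset A\) such that every \(B_i\otimes_RA_0\to\Gamma(X_i,\sO_X)\) is surjective.
This means that \(X\to\overline{X}\times_R\Spec A_0\) is a closed embedding.
Hence \(X\) is proper over the noetherian ring \(A_0\), and \(A=\Gamma(X,\sO_X)\) is a finite \(A_0\)-module.
\end{proof}

\begin{thm}[Properness of the affinization]\label{thm:main}
Let \(X\) be a separated scheme of finite type over a noetherian ring \(R\), and let \(\sA\) be a coherent \(\sO_X\)-algebra with support \(X\).
Assume that \(\sA\) is locally free or that \(X\) is normal.
If \(\D(X,\sA)\) has a silting object \(T\), then the following statements hold.
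\begin{enumerate}
  \item The \(R\)-algebra \(A=\Gamma(X,\sO_X)\) is finitely generated, and \(X\to\Spec A\) is proper.
  \item An object \(M\in\D(X,\sA)\) has bounded coherent cohomology if and only if \(\bigoplus_i\Ext^i(T,M)\) is a finitely generated \(A\)-module.
  \item The algebra \(\bigoplus_i\Ext^i(T,T)\) is a finitely generated \(A\)-module.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) follows from Theorem~\ref{thm:integrality} and Lemmas~\ref{lem:rank_one} and~\ref{lem:finite_generation}.

For (2), let \(M\) have bounded coherent cohomology.
For \(P\in\perf(X)\), the total cohomology of \(\RHom(P\otimes\sA,M)=\RG(X,P^\vee\otimes M)\) is finitely generated over \(A\) by (1).
The same then holds with any compact object in place of \(P\otimes\sA\), in particular with \(T\).
For the converse, (1) allows us to replace \(R\) by \(A\), and we apply Lemma~\ref{lem:coherence} with \(B=A\).

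Finally, compact objects have bounded coherent cohomology, so (3) is the case \(M=T\) of (2).
\end{proof}

\begin{rem}
If \(X\) is quasi-projective over \(R\), then \(X\to\Spec A\) is projective.
We make no claim about projectivity in general.
\end{rem}

\section{Applications}\label{section:applications}
In this section, we apply Theorem~\ref{thm:main} to derived equivalences with rings, to varieties whose complete subvarieties are curves, to vector bundles, and to twisted and equivariant derived categories.
We finish by examining the hypotheses of the theorem.
The letter \(k\) denotes a field.

\subsection{Rings derived equivalent to schemes}

\begin{cor}\label{cor:rings}
Let \(\Lambda\) be a ring, and assume that \(\perf(X)\) and \(\perf(\Lambda)\) are equivalent as triangulated categories.
Then \(X\) is proper over an affine \(R\)-scheme of finite type.
The ring \(\Lambda\) is left and right noetherian and finite over its center, and the center is a finitely generated \(R\)-algebra.
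Moreover, there is an equivalence
\[
\D^b(\mathrm{coh}\,X)\cong\D^b(\mathrm{mod}\,\Lambda).
\]
\end{cor}
\begin{proof}
By Example~\ref{ex:silting}~(1), we have \(\Lambda\cong\End(T)\) for a tilting object \(T\).
The ring \(A\) acts centrally on \(\End(T)\), and Theorem~\ref{thm:main} shows that \(\Lambda\) is a finite module over the finitely generated \(R\)-algebra \(A\).
The center is an \(A\)-submodule, so it is also finite over \(A\).
By Theorem~\ref{thm:main}~(2), the equivalence \(\RHom(T,-):\qcoh(X)\to\D(\Lambda)\) restricts to the asserted one.
\end{proof}

\begin{cor}\label{cor:weight}
If \(\perf(X)\) has a bounded weight structure, then \(X\to\Spec A\) is proper.
If moreover \(A\) is a finite \(R\)-module, then \(X\) is proper over \(R\).
\end{cor}
\begin{proof}
Combine Example~\ref{ex:silting}~(2) with Theorem~\ref{thm:main}.
\end{proof}

In particular, a non-proper variety with only constant global functions is never derived equivalent to a ring.

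\subsection{Varieties whose complete subvarieties are curves}
For these varieties, our necessary condition and a construction of Van den Bergh together give a complete criterion.
We first record a known vanishing statement.
It is proved by a trace argument, as in \cite[Theorem~3.1~(2)]{To}; see also \cite{BH}.

\begin{lem}\label{lem:vanishing}
If \(X\) has a silting object \(T\), then \(H^i(X,\sO_X)=0\) for all \(i>0\).
\end{lem}
\begin{proof}
Every perfect complex is an iterated extension of shifts of direct summands of finite direct sums of copies of \(T\) \cite[Section~2]{AI}.
Applying this to \(\sO_X\), we obtain such summands \(T_j\) and integers \(m_j\) with \(\sum_jm_j\rk T_j=1\), as locally constant functions on \(X\).
Let \(\alpha\in H^i(X,\sO_X)\) with \(i>0\).
The class \((\rk T_j)\alpha\) is the trace of \(\mathrm{id}_{T_j}\otimes\alpha\in\Ext^i(T_j,T_j)=0\).
Hence \(\alpha=0\).
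\end{proof}

\begin{thm}\label{thm:curves}
Let \(X\) be a quasi-projective \(k\)-scheme which contains no complete subvariety of dimension at least two.
Then the following conditions are equivalent:
\begin{enumerate}
  \item \(X\) has a tilting bundle.
  \item \(X\) has a silting object.
  \item \(X\) is proper over an affine scheme, and \(H^1(X,\sO_X)=0\).
\end{enumerate}
This applies in particular to every non-proper quasi-projective surface.
\end{thm}
\begin{proof}
Condition (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:main} and Lemma~\ref{lem:vanishing}.

The remaining implication is due to Van den Bergh~\cite[Section~3.2]{VdB}, and we recall his construction.
Assume (3).
By Lemma~\ref{lem:finite_generation}, \(X\) is projective over the finitely generated \(k\)-algebra \(A\).
The fibers over closed points have dimension at most one, and by semicontinuity so do all fibers.
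Thus coherent sheaves on \(X\) have no cohomology in degrees at least two.
Let \(L\) be a globally generated ample line bundle.
Because the fibers have dimension at most one, \(\sO_X\oplus L\) is a generator \cite[Lemma~3.2.2]{VdB}.
Since \(L\) is a quotient of a trivial bundle, we have \(H^1(X,L)=0\).
A finite set of generators of the \(A\)-module \(\Ext^1(L,\sO_X)\) defines an extension
\[
0\to\sO_X^{\oplus r}\to F\to L\to0.
\]
The long exact sequences show that \(H^1(X,F)\), \(\Ext^1(F,\sO_X)\), and \(\Ext^1(F,L)\) vanish, and hence so does \(\Ext^1(F,F)\).
Therefore \(\sO_X\oplus F\) is a tilting bundle.
\end{proof}

\subsection{Semiampleness of vector bundles}
For a vector bundle \(\sE\), we denote by \(\mathbb{P}(\sE)\) the bundle of its rank one quotients.

\begin{thm}\label{thm:semiample}
Let \(Y\) be a proper \(k\)-scheme, \(\sE\) a vector bundle on \(Y\), and \(T\) a generator of \(\perf(Y)\).
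Assume that
\[
\Ext^i(T,T\otimes\Sym^m\sE)=0\qquad\text{for all } i>0 \text{ and } m\ge0.
\]
Then \(\sO_{\mathbb{P}(\sE)}(1)\) is semiample.
Moreover, the \(k\)-algebra \(\bigoplus_mH^0(Y,\Sym^m\sE)\) is finitely generated, and \(\bigoplus_m\Hom(T,T\otimes\Sym^m\sE)\) is a finite module over it.
\end{thm}
\begin{proof}
Let \(p:X\to Y\) be the relative spectrum of \(\Sym\sE\).
Since \(p\) is affine, \(p^*T\) is a generator, and it is silting by assumption.
We have \(A=\bigoplus_mH^0(Y,\Sym^m\sE)\), so the last assertion follows from Theorem~\ref{thm:main}.

A closed point \(\xi\in\mathbb{P}(\sE)\) determines a finite morphism \(\mathbb{A}^1_{k(\xi)}\to X\).
Suppose that \(\xi\) is a base point of \(\sO_{\mathbb{P}(\sE)}(m)\) for all \(m>0\).
Then every homogeneous element of \(A\) of positive degree pulls back to zero on \(\mathbb{A}^1_{k(\xi)}\).
Hence the morphism \(\mathbb{A}^1_{k(\xi)}\to\Spec A\), which is proper by Theorem~\ref{thm:main}, factors through \(\Spec k(\xi)\).
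This is impossible.
Thus the stable base locus of \(\sO_{\mathbb{P}(\sE)}(1)\) is empty.
\end{proof}

\begin{rem}
The case where \(Y\) is a regular variety, \(T\) is a vector bundle, and \(\sE=\omega_Y^{-1}\) is \cite[Proposition~3.2]{To}.
\end{rem}

\subsection{Twisted and equivariant derived categories}

\begin{cor}\label{cor:twisted}
The following statements hold.
\begin{enumerate}
  \item Let \(\sA\) be an Azumaya algebra on \(X\).
  If the twisted derived category \(\D(X,\sA)\) has a silting object, then \(X\) is proper over an affine \(R\)-scheme of finite type.
  \item Let a finite group \(G\) act on a normal quasi-projective \(k\)-variety \(Y\).
  If the derived category of \(G\)-equivariant quasi-coherent sheaves on \(Y\) has a compact generator without positive self-extensions, then \(Y\) is proper over an affine variety.
\end{enumerate}
\end{cor}
\begin{proof}
An Azumaya algebra is locally free of positive rank, so (1) is a special case of Theorem~\ref{thm:main}.
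For (2), the quotient \(q:Y\to X=Y/G\) is finite, and \(X\) is a normal variety.
Equivariant quasi-coherent sheaves on \(Y\) are the quasi-coherent modules over the skew group algebra \(\sA=q_*\sO_Y\rtimes G\).
By Theorem~\ref{thm:main}, \(X\) is proper over an affine scheme, and hence so is \(Y\).
We conclude by Lemma~\ref{lem:finite_generation}.
\end{proof}

\subsection{Non-separated schemes}\label{subsec:nonseparated}
For vector bundles, separatedness follows from a comparison of lattices of the kind used by Langton~\cite{Lan}.
We do not know whether the same conclusion holds for arbitrary silting complexes.

\begin{prop}\label{prop:separated}
Let \(X\) be an \(R\)-scheme of finite type, not assumed to be separated.
If \(X\) has a tilting bundle \(T\), then \(X\) is separated.
Hence it is proper over an affine \(R\)-scheme of finite type.
\end{prop}
\begin{proof}
Note that the proof of Proposition~\ref{prop:base_change} does not use separatedness.
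Let \(V\) be a discrete valuation ring over \(R\), with uniformizer \(\pi\) and residue field \(\kappa\).
Let \(a,b\in X(V)\) have the same restriction \(x\) to the generic point.
By the valuative criterion, it suffices to show that \(a=b\).

The vector space \(x^*T^\vee\) is nonzero, since \(T\) is a generator.
It contains the \(\Lambda_V\)-stable lattices \(L_a=a^*T^\vee\) and \(L_b=b^*T^\vee\).
Let \(m\) be the smallest integer with \(\pi^mL_a\subset L_b\).
Multiplication by \(\pi^m\) induces a nonzero homomorphism of \(\Lambda_\kappa\)-modules
\[
L_a/\pi L_a\longrightarrow L_b/\pi L_b.
\]
Applying \(\Psi\), we obtain a nonzero morphism between the skyscraper sheaves at the two \(\kappa\)-rational points of \(X_\kappa\) defined by \(a\) and \(b\).
These points are closed, so they must coincide.
Thus \(a\) and \(b\) factor through a common affine open subset of \(X\), and therefore \(a=b\).
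\end{proof}

\subsection{The hypotheses of the main theorem}
The first example shows that the vanishing of positive extensions is not sufficient without generation.
The second shows that the condition on \((X,\sA)\) cannot be omitted, even if \(\sO_X\) is the center of \(\sA\).
In both examples, \(k\) has characteristic zero.

\begin{example}
Let \(X\) be the universal vector extension of an elliptic curve over \(k\).
It is a smooth non-proper surface, and \(\RG(X,\sO_X)=k\) by \cite[Th\'eor\`eme~2.4.1]{La}.
Thus \(\sO_X\) has full support and no positive self-extensions, but \(X\) is not proper over any affine scheme.
\end{example}

\begin{example}
Put \(Y=\mathbb{P}^1\times\mathbb{A}^1\), \(Z'=\{0,\infty\}\times\mathbb{A}^1\subset Y\), and \(Z=\mathbb{A}^1\).
Define a finite morphism \(Z'\to Z\) by \((0,t)\mapsto t\) and \((\infty,t)\mapsto t+1\).
The pushout \(X=Y\amalg_{Z'}Z\) exists by \cite[Th\'eor\`eme~5.4]{Fe}.
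It is a variety, and \(Y\to X\) is finite and surjective.
In particular, \(X\) is not proper.
A global function on \(X\) is a polynomial \(f\) with \(f(t)=f(t+1)\), so \(\Gamma(X,\sO_X)=k\).

Omitting pushforwards to \(X\), consider the coherent algebra
\[
\sA=\begin{pmatrix}\sO_Z&\sO_{Z'}\\0&\sO_Y\end{pmatrix},
\]
whose center is \(\sO_Z\times_{\sO_{Z'}}\sO_Y=\sO_X\).
An object \(M\in\D(X,\sA)\) consists of \(M_1\in\qcoh(Z)\), \(M_2\in\qcoh(Y)\), and a morphism \(M_1\otimes_{\sO_Z}\sO_{Z'}\to M_2\).
Let \(F\) be the pullback to \(Y\) of \(\sO_{\mathbb{P}^1}\oplus\sO_{\mathbb{P}^1}(1)\), which is a tilting bundle on \(Y\).
Let \(T_1=(\sO_Z,\sO_{Z'})\) be the first row of \(\sA\), and put \(T_2=(0,F)\).
Then
\[
\RHom(T_1,M)=\RG(Z,M_1),\qquad\RHom(T_2,M)=\RHom_Y(F,M_2).
\]
Since \(Z\) and \(Z'\) are affine, these formulas show that \(T_1\oplus T_2\) is a tilting object of \(\D(X,\sA)\).
Nevertheless, the affinization morphism \(X\to\Spec k\) is not proper.
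\end{example}

\end{document}
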